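\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\mI}{{\mathbb I}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\spec}{Sp^{\Sigma}}
\newcommand{\ssets}{{\mathcal S}_*}
\newcommand{\sm}{\wedge}
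\newcommand{\iso}{\cong}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An initial stable monoidal model category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a model category of spectra which has a strong symmetric
monoidal left Quillen functor to every stable monoidal model category, and we
show that the category of all such functors is contractible. This strengthens
Shipley's theorem that symmetric spectra map to every stable monoidal model
category which is simplicial and has a cofibrant desuspension of the unit.
For symmetric spectra neither hypothesis can be dropped; in fact no simplicial
model and no right proper model is initial. As an application, any two
monoidal models for the triangulated category of spectra are joined by a
single span of strong monoidal Quillen equivalences. Products without a
symmetry are treated as well.
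\end{abstract}

\maketitle

\section{Introduction}

There are many model categories of spectra with a symmetric monoidal smash
product, and one would like to compare them by functors which preserve the
product up to isomorphism. Such functors carry rings, commutative rings,
modules and coalgebras to objects of the same kind, with no rectification
needed. In~\cite[Theorem 1.1]{shipley} Shipley showed that symmetric spectra
$\spec$~\cite{hss}, with the positive stable model structure, are a common
source for these comparisons: there is a strong monoidal left Quillen functor
from $\spec$ to a stable monoidal model category $\C$ under two conditions.
First, $\C$ must be simplicial. Second, its unit $\mI$ must have a
\emph{cofibrant desuspension}, which is a cofibrant object $X$ with a weak
equivalence $X\otimes S^1\to\mI$. When $\C$ is not simplicial, a variant of
the second condition still gives a functor, but one that is monoidal only up to
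weak equivalence~\cite[Theorem 6.2]{shipley}. In both cases the functor
depends on the choice of a desuspension.

Here we remove both conditions and the dependence on choices, by changing the
source. For us a \emph{stable monoidal model category} is a stable model
category with a symmetric monoidal product which preserves colimits and
satisfies the pushout product and unit axioms, and nothing more. It need not be
simplicial, proper, closed or cofibrantly generated, and its unit need not be
cofibrant or fibrant. We write $\Mon(\M,\C)$ for the category of
\emph{strong monoidal Quillen functors} from $\M$ to $\C$ and
$\Mon^w(\M,\C)$ for the larger category of \emph{weak} ones; see
Definition~\ref{def-functors}.

\begin{theorem}\label{thm-main}
There is a combinatorial, left proper, stable monoidal model category $\U$
such that $\Mon(\U,\C)$ and $\Mon^w(\U,\C)$ are nonempty and contractible for
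every stable monoidal model category $\C$. Every object of $\Mon(\U,\spec)$
is a Quillen equivalence.
\end{theorem}

The category $\U$ is built in Section~\ref{sec-construction}, and the two
assertions are Theorems~\ref{thm-contractible} and~\ref{thm-spectra}.
The theorem applies, for instance, to chain complexes with their usual tensor
product. It also gives the following form of the monoidal uniqueness
theorems~\cite[Theorems 1.2 and 1.4]{shipley}, which is proved as
Theorem~\ref{thm-criterion}.

\begin{theorem}\label{thm-intro-unique}
Let $\C$ be a stable monoidal model category. The strong monoidal Quillen
functors $\U\to\C$ are Quillen equivalences if and only if $\Ho(\C)$ is
equivalent, as a triangulated category, to the homotopy category of spectra.
\end{theorem}

So any two monoidal models of spectra are joined by a span
$\C\leftarrow\U\to\C'$ of strong monoidal Quillen equivalences. Its apex is
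always the same and its legs are unique up to a contractible choice.

One might hope to take for $\U$ one of the familiar categories of spectra. The
next result, proved in Section~\ref{sec-simplicial}, shows that this is
impossible.

\begin{theorem}\label{thm-sharp}
Suppose that a stable monoidal model category $\M$ has a strong monoidal
Quillen functor to every stable monoidal model category. Then $\M$ is not
simplicial, it is not right proper, and its unit is neither fibrant nor
cofibrant. Moreover, there is a simplicial monoidal model of spectra, with
cofibrant unit, which receives no weak monoidal Quillen functor from $\spec$
with either the usual or the positive stable model structure.
\end{theorem}

When Shipley's hypotheses do hold, we show that the choice in her construction
is contractible as well; see Proposition~\ref{prop-desuspensions}. In
Section~\ref{sec-planar} we prove Theorem~\ref{thm-main} for products which
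are not assumed to be symmetric.

Two features of $\U$ account for Theorem~\ref{thm-main}. An $n$-fold product of
generators is given $n$ separate simplicial directions, which are permuted
along with the factors. A strong monoidal functor is then determined by
cosimplicial resolutions, and these exist in any model category. Also, the
suspension of the $(-1)$-sphere is joined to the unit by a zig-zag rather than
by a single map. Such a zig-zag always exists and is essentially unique.

\smallskip
\emph{Relation to earlier work:}
Lurie proved that spectra are initial among stable presentably symmetric
monoidal $\infty$-categories~\cite[Corollary 4.8.2.19]{ha}, and Arakawa showed
that presentably symmetric monoidal $\infty$-categories form a localization of
combinatorial monoidal model categories~\cite{arakawa}. For combinatorial $\C$
these results give an essentially unique zig-zag. What Theorem~\ref{thm-main}
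adds is a single strong monoidal functor, from a fixed source, to an arbitrary
target. Ignoring products, the corresponding universal property of sequential
spectra is due to Schwede and Shipley~\cite{ss-unique} and
Lenhardt~\cite{lenhardt}. Unstably, Isaacson~\cite{isaacson} used symmetric
cubical sets to enrich combinatorial monoidal model categories with cofibrant
unit.

Our construction is a monoidal version of Dugger's presentations by generators
and relations~\cite{dugger}. Symmetric groups permuting simplicial directions
occur in work of Laures and McClure~\cite{lm}, and our indexing category is
modeled on the category of injections used for $\mathcal I$-spaces~\cite{sasch}.
The proof of Theorem~\ref{thm-spectra} compares two stable categories by
stabilizing a second time, an idea of Hopkins developed
in~\cite{hovey-spectra}. Theorem~\ref{thm-intro-unique} relies on Schwede's
rigidity theorem~\cite{schwede}. All of our results concern products which come
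from a model; we prove nothing about a product given only on the homotopy
category.

\section{Model category preliminaries}\label{sec-prelim}

Model categories are complete, cocomplete and locally small, and their
factorizations need not be functorial. We write $\map(X,Y)$ for the derived
mapping space. A category is \emph{contractible} if its nerve, formed in a
larger universe if necessary, is weakly equivalent to a point. In a stable model
category a square is homotopy cartesian if and only if it is homotopy
cocartesian~\cite[Remark 7.1.12]{hovey-book}.

\begin{definition}
A \emph{monoidal model category} is a model category with a symmetric monoidal
product $\sm$, with unit $\mI$, which preserves colimits in each variable and
satisfies two axioms. The \emph{pushout product axiom} asks that the pushout
product $i\mathbin{\square}j$ of two cofibrations be a cofibration, trivial if
$i$ or $j$ is. The \emph{unit axiom} asks that, for some trivial fibration
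$Q\to\mI$ with $Q$ cofibrant, $Q\sm X\to X$ be a weak equivalence for all
cofibrant $X$.
\end{definition}

A \emph{cofibrant approximation} of $\mI$ is a weak equivalence from a cofibrant
object to $\mI$. Any one of these lifts to $Q$, so the unit axiom holds for all
of them. The same applies to the unit condition in the next definition, which
follows~\cite{ss-monoidal}.

\begin{definition}\label{def-functors}
A \emph{weak monoidal Quillen functor} is a left Quillen functor
$L\colon\M\to\C$ with a symmetric oplax monoidal structure, such that
$L(X\sm Y)\to LX\sm LY$ is a weak equivalence for cofibrant $X$ and $Y$ and
$LQ\to L\mI\to\mI$ is a weak equivalence. It is \emph{strong} if
$L(X\sm Y)\to LX\sm LY$ and $L\mI\to\mI$ are always isomorphisms. These
functors are the objects of $\Mon^w(\M,\C)$ and $\Mon(\M,\C)$ respectively.
The morphisms are the monoidal natural transformations which are weak
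equivalences on cofibrant objects.
\end{definition}

Let $\ssets^n$ be the category of pointed $n$-fold simplicial sets. For
$p=(p_1,\dots,p_n)$ let $\Delta[p]$ be the representable $n$-fold simplicial
set. The monomorphisms are generated by the maps
$\partial\Delta[p]_+\to\Delta[p]_+$, which are the external pushout products of
the maps $\partial\Delta[p_i]_+\to\Delta[p_i]_+$. The diagonal
$d\colon\ssets^n\to\ssets$ takes the external smash product $K\boxtimes K'$ to
$dK\sm dK'$. It has a right adjoint $d_*$, where $(d_*Y)_p$ is the set of
unpointed maps $\Delta[p_1]\times\dots\times\Delta[p_n]\to Y$. The next
statement is known~\cite{cisinski,jardine}.

\begin{proposition}\label{prop-diagonal}
For $n\geq1$ there is a left proper combinatorial model structure on
$\ssets^n$ whose cofibrations are the monomorphisms and whose weak equivalences
are detected by $d$. The pair $(d,d_*)$ is a Quillen equivalence.
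\end{proposition}

\begin{proof}
A map with the right lifting property for all monomorphisms is a simplicial
homotopy equivalence in the first direction, so its diagonal is a weak
equivalence. The other hypotheses of Smith's theorem~\cite[Section A.2.6]{htt}
hold because $d$ preserves colimits and monomorphisms. For a Kan complex $Y$,
regarded as constant in all directions but the first, the map $Y\to d_*Y$ is
given in degree $(p_2,\dots,p_n)$ by the weak equivalence
$Y\to Y^{\Delta[p_2]\times\dots\times\Delta[p_n]}$. Its diagonal is therefore a
weak equivalence, and it is a section of the counit $dd_*Y\to Y$. Since $d$
preserves and detects weak equivalences, this suffices.
\end{proof}

A \emph{cosimplicial resolution} is a Reedy cofibrant cosimplicial object whose
structure maps are weak equivalences; see~\cite[Chapter 5]{hovey-book}.

\begin{proposition}\label{prop-resolutions}
Let $A_1,\dots,A_n$, with $n\geq1$, be cosimplicial resolutions in a pointed
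monoidal model category $\C$. The left adjoint $T\colon\ssets^n\to\C$ defined by
$T(\Delta[p]_+)=A_1^{p_1}\sm\dots\sm A_n^{p_n}$ is a left Quillen functor.
\end{proposition}

\begin{proof}
The functor $T$ takes $\partial\Delta[p]_+\to\Delta[p]_+$ to a pushout product
of latching maps, so it preserves cofibrations. The generating trivial
cofibrations come from unpointed ones by adding a base point. So it is enough to
see that $K\mapsto T(K_+)$ preserves weak equivalences.

Let $Z_\bullet$ be a simplicial resolution of a fibrant object of $\C$. Then
$\C(-,Z_\bullet)$ takes cofibrations to Kan fibrations, and weak equivalences
of cofibrant objects to weak equivalences~\cite[Corollary 5.4.4]{hovey-book}.
Hence the $n$-fold simplicial space $X_p=\C(T(\Delta[p]_+),Z_\bullet)$ is Reedy
fibrant, and it receives a level equivalence from the constant diagram on
$Y=X_{(0,\dots,0)}$. The same is true of
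$X'_p=Y^{\Delta[p_1]\times\dots\times\Delta[p_n]}$. So $X$ and $X'$ are joined
by level equivalences between Reedy fibrant objects. Every $n$-fold simplicial
set $K$ is Reedy cofibrant as a diagram of discrete spaces, and we get natural
weak equivalences of simplicial sets
\[
\C(T(K_+),Z_\bullet)\iso\Hom(K,X)\simeq\Hom(K,X')\iso Y^{dK}.
\]
The functors $\C(-,Z_\bullet)$ jointly detect weak equivalences between
cofibrant objects, so the claim follows.
\end{proof}

Left Bousfield localizations of left proper combinatorial model categories at
sets of maps exist and are again left proper and
combinatorial~\cite[Theorem 4.7]{barwick}. We use the following standard
criterion. We state it without using a symmetry, with a view to
Section~\ref{sec-planar}.

\begin{proposition}\label{prop-localization}
Let $\M$ be a left proper combinatorial model category with a closed monoidal
structure satisfying the pushout product axiom, and with generating
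cofibrations whose domains are cofibrant. Let $\mathcal G$ be a set of cofibrant
objects such that the functors $\map(G,-)$, for $G\in\mathcal G$, jointly detect
weak equivalences. Let $S$ be a set of maps between cofibrant objects such that
$G\sm s$ and $s\sm G$ are $S$-local equivalences for all $s\in S$ and
$G\in\mathcal G$. Then $L_S\M$ satisfies the pushout product axiom.
\end{proposition}

\begin{proof}
Write $\hom(Y,-)$ and $\hom'(Y,-)$ for the right adjoints of $Y\sm-$ and
$-\sm Y$. If $Z$ is local and $s\in S$, then $\hom'(s,Z)$ is a weak equivalence,
as one sees by applying the functors $\map(G,-)$. So $\map(Y\sm s,Z)$ is a weak
equivalence for each cofibrant $Y$, which says that $\hom(Y,Z)$ is local.

Let $i\colon A\to B$ be a generating cofibration and $Z\to Z'$ a fibration of
local objects. Then
\[
\hom(B,Z)\to\hom(A,Z)\times_{\hom(A,Z')}\hom(B,Z')
\]
is a fibration in $\M$ between local objects, and hence a fibration in
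$L_S\M$~\cite[Proposition 3.3.16]{hirschhorn}. So if $j$ is a trivial
cofibration of $L_S\M$, the cofibration $i\mathbin{\square}j$ lifts against all
fibrations between fibrant objects of $L_S\M$. It is therefore
trivial~\cite[Lemma 7.14]{jt}. The case of $j\mathbin{\square}i$ is the mirror
image.
\end{proof}

\section{Uniqueness of monoidal models}\label{sec-unique}

In this section we deduce Theorem~\ref{thm-intro-unique} from
Theorem~\ref{thm-main}. Derived functors of left Quillen functors between stable
model categories are exact, preserve coproducts, and are linear over the ring
$\pi_*^s$ of stable homotopy groups of spheres~\cite[Lemma 6.1]{ss-unique}.
We also use the following standard recognition principle.

\begin{remark}\label{rem-recognition}
Consider an exact, coproduct preserving functor between triangulated categories
with coproducts. If it takes a small weak generator to a small weak generator,
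and is bijective on the graded endomorphisms of this generator, then it is an
equivalence. Indeed, a small weak generator lies in no proper localizing
subcategory. Applying this in each variable shows that the functor is fully
faithful, and applying it to the image shows that it is essentially surjective.
\end{remark}

\begin{theorem}\label{thm-criterion}
For a stable monoidal model category $\C$ the following are equivalent.
\begin{enumerate}
\item $\Ho(\C)$ and $\Ho(\spec)$ are equivalent as triangulated categories.
\item The unit $\mI$ is a small weak generator of $\Ho(\C)$, and its identity
map is a basis of the $\pi_*^s$-module $[\mI,\mI]_*$.
\item Every weak monoidal Quillen functor $\U\to\C$ is a Quillen equivalence.
\item There are strong monoidal Quillen equivalences $\spec\leftarrow\U\to\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-main}, $\U$ satisfies (2). The derived functor of a weak
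monoidal Quillen functor preserves the unit, so (2) implies (3) by
Remark~\ref{rem-recognition}. Theorem~\ref{thm-main} shows that (3) implies (4),
and (4) clearly implies (1).

Assume (1), and let $Sp$ be the model category of sequential spectra. By the
rigidity theorem~\cite{schwede}, $\C$ is Quillen equivalent to $Sp$. So $\C$
has a cofibrant object $X$ with the properties required of $\mI$ in (2), and we
need only show that $\mI$ is a shift of $X$. We use Lenhardt's
theorem~\cite[Theorem 1.2]{lenhardt}: for any stable model category, evaluation
at the sphere spectrum $\mS$ is an equivalence from the left Quillen functors out
of $Sp$, localized at the natural weak equivalences, to the homotopy category of
the target. When the target is $Sp$, the functor corresponding to $K$ induces
the smash product with $K$~\cite{lenhardt}.

Let $F\colon Sp\to\C$ correspond to $X$. It is a Quillen equivalence by
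Remark~\ref{rem-recognition}. Choose cofibrant spectra $E$ and $K$ with
$FE\simeq\mI$ and $FK\simeq X\sm X$. The functor $X\sm F(-)$ preserves colimits,
so it has a right adjoint because $Sp$ is locally presentable, and it is left
Quillen. Its value at $\mS$ is equivalent to $FK$. Hence in $\Ho(\C)$
\[
F(K\sm E)\iso X\sm FE\iso X\iso F\mS.
\]
So $E$ is an invertible spectrum, and therefore a shift of $\mS$~\cite{hms}.
\end{proof}

\section{The universal model category}\label{sec-construction}

Here we construct $\U$ together with a simplicial companion $\V$. Let $J$ be the
poset with five elements $x,a,b,z,q$, ordered by
\[
x<a<z,\qquad x<b<z,\qquad q<z.
\]
The element $x$ will become the $(-1)$-sphere, $a$ and $b$ two cones on it, $z$
its suspension, and $q$ a cofibrant approximation of the unit.

\begin{definition}
A \emph{word} is a finite sequence $w=(j_1,\dots,j_n)$ in $J$, possibly empty.
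A morphism from $w'=(j'_1,\dots,j'_m)$ to $w$ is an injection
$\alpha\colon\{1,\dots,n\}\to\{1,\dots,m\}$ such that $j'_{\alpha(i)}\leq j_i$
for all $i$, and such that $j'_k=q$ for all $k$ outside the image of $\alpha$.
These compose because $q$ is minimal. Call the resulting category $\W$.

The objects of $\W_\Delta$ are the pairs $(w,p)$ with $p=(p_1,\dots,p_n)$ a
sequence of natural numbers of the same length as $w$. A morphism
$(w',p')\to(w,p)$ is a morphism $\alpha\in\W(w',w)$ together with maps
$[p'_{\alpha(i)}]\to[p_i]$ in $\Delta$. Both categories are symmetric monoidal
under concatenation. Let $\U$ be the category of presheaves of pointed sets on
$\W_\Delta$, and $\V$ the category of presheaves of pointed simplicial sets on
$\W$. Give both the Day convolution product.
\end{definition}

Let $\C$ be a pointed, cocomplete, symmetric monoidal category whose product
preserves colimits in each variable. Consider pairs
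\begin{equation}\label{eq-pair}
A\colon J\to\C^\Delta,\qquad \eps\colon A_q^0\to\mI.
\end{equation}
Such a pair defines a strong symmetric monoidal functor on $\W_\Delta$ sending
$(w,p)$ to $A_{j_1}^{p_1}\sm\dots\sm A_{j_n}^{p_n}$. A morphism acts by applying
$A_q^k\to A_q^0\to\mI$ to the factors outside the image of $\alpha$, permuting
the other factors, and applying the structure maps of $A$ to them. Every
morphism of $\W_\Delta$ itself factors in this way, so every strong symmetric
monoidal functor arises from a pair. By the universal property of Day
convolution~\cite{imkelly}, the category of pairs~\eqref{eq-pair} is thus
equivalent to the category of strong symmetric monoidal left adjoints $\U\to\C$.

For $Y$ in $\U$ and a word $w$ of length $n$, $Y(w)=Y(w,-)$ is an object of
$\ssets^n$. Evaluation at $w$ has a left adjoint $F_w$, and
\begin{equation}\label{eq-free}
(F_wK)(w')=\bigvee_{\alpha\in\W(w',w)}K^\alpha,\qquad
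F_wK\sm F_{v}K'\iso F_{wv}(K\boxtimes K'),
\end{equation}
where $(K^\alpha)_{p'}=K_{(p'_{\alpha(1)},\dots,p'_{\alpha(n)})}$. Both formulas
are checked on representables. Note that $dK^\alpha=dK$. We abbreviate
$F_wS^0$ to $F_w$, so that the unit is $\mI=F_\emptyset$, and we write
$h_w=\W(-,w)_+$ for the corresponding object of $\V$.

Taking diagonals at each word gives a functor $d\colon\U\to\V$; at the empty
word we take the constant simplicial set. It satisfies $dF_wK\iso h_w\sm dK$, and
its right adjoint applies $d_*$ at each word. It is strong symmetric monoidal,
being the functor associated to the pair with $A_j^k=h_j\sm\Delta[k]_+$.

\begin{proposition}\label{prop-level}
There is a left proper combinatorial \emph{level model structure} on $\U$, in
which a map is a weak equivalence or a fibration if it is one at every nonempty
word. It satisfies the pushout product axiom. The functors $\map(F_w,-)$, for $w$
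nonempty, jointly detect weak equivalences.
\end{proposition}

\begin{proof}
As generating cofibrations and trivial cofibrations take the images under $F_w$,
for $w$ nonempty, of those of Proposition~\ref{prop-diagonal}.
By~\eqref{eq-free} they are cofibrations, respectively trivial cofibrations, at
every nonempty word. Colimits are formed wordwise, so the model structure
exists~\cite[Theorem 11.3.2]{hirschhorn} and is left proper. The pushout product
axiom follows from~\eqref{eq-free} and the formula
$d(K\boxtimes K')=dK\sm dK'$. Finally $\map(F_w,Y)\simeq dY(w)$.
\end{proof}

Now we impose the relations. Let $\eps\colon F_q\to\mI$ be induced by the
morphism $q\to\emptyset$. Let $P$ be the double mapping cylinder
$F_a\cup_{F_x}F_x(\Delta[1]_+)\cup_{F_x}F_b$, which maps to $F_z$ by collapsing
$\Delta[1]$. Let $S_0$ consist of the four maps
\[
*\to F_a,\qquad *\to F_b,\qquad P\to F_z,\qquad F_q\to F_z.
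\]
Let $S$ consist of the maps $F_u\sm s\sm F_v$ for $s\in S_0$ and all words $u$
and $v$, together with the maps $F_u\sm\eps\sm F_v$ for $uv$ nonempty. These are
all maps between cofibrant objects.

\begin{definition}
The model structure on $\U$ is the left Bousfield localization of the level
structure at $S$. The model structure on $\V$ is the left Bousfield localization
at $dS\cup\{d\eps\}$ of the projective model structure, in which weak
equivalences and fibrations are tested at all words, including the empty one.
\end{definition}

\begin{theorem}\label{thm-model}
The categories $\U$ and $\V$ are combinatorial, left proper, stable monoidal
model categories, and $d\colon\U\to\V$ is a strong monoidal Quillen equivalence.
The map $\eps\colon F_q\to\mI$ is a cofibrant approximation in $\U$. The model
category $\V$ is simplicial and cellular, and its unit is cofibrant.
\end{theorem}

The main point is that the value at the empty word does not matter in $\V$.

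\begin{proposition}\label{prop-positive}
A map in $\V$ which is a weak equivalence at every nonempty word is a weak
equivalence in $\V$.
\end{proposition}

\begin{proof}
Let $Y^+\subseteq Y$ be the subpresheaf which is a point at the empty word and
agrees with $Y$ elsewhere. It suffices to show that $Y^+\to Y$ is a weak
equivalence. This map is a pushout of $Y(\emptyset)\sm\mI^+\to
Y(\emptyset)\sm\mI$. The latter map is a monomorphism, so the pushout is a
homotopy pushout at every word. Hence it is enough to treat $Y=\mI$.

Let $\mathcal Q\subset\W$ be the full subcategory of nonempty words in the letter
$q$. The map $\hocolim_{u\in\mathcal Q}h_u\to\mI^+$ is a weak equivalence at
every word $w$. Indeed, if $w$ is in $\mathcal Q$ it is the map
$N(w\downarrow\mathcal Q)_+\to S^0$, and otherwise both sides are a point. Each
$h_u\to\mI$ is a composite of maps in $dS\cup\{d\eps\}$. The nerve of
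$\mathcal Q$ is contractible, because of the natural transformations
$u\leftarrow qu\to q$. So $\hocolim_{u\in\mathcal Q}h_u\to\mI$ is also a weak
equivalence, and hence so is $\mI^+\to\mI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-model}]
Both categories satisfy the pushout product axiom by
Proposition~\ref{prop-localization}, applied with the objects $F_w$ for $w$
nonempty and with all the $h_w$. The unit of $\V$ is cofibrant, and $\V$ is
simplicial and cellular by~\cite[Theorem 4.1.1]{hirschhorn}. Since
$dF_wK\iso h_w\sm dK$, the functor $d$ is left Quillen before localization, and
hence also afterwards.

Let $Y$ be fibrant in $\V$ and let $Z\to d_*Y$ be a trivial fibration with $Z$
cofibrant. Then $dZ\to Y$ is a weak equivalence at each nonempty word by
Proposition~\ref{prop-diagonal}. By Proposition~\ref{prop-positive} the derived
counit is an isomorphism, so the derived functor of $d_*$ is fully faithful.

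To see that it is essentially surjective, let $Z$ be fibrant in $\U$ and let
$dZ\to Y$ be a fibrant replacement in the projective structure. Then $Z\to d_*Y$
is a level equivalence, so $Y$ is $dS$-local. Put $Y'=\hom(h_q,Y)$, so that
$Y'(w)=Y(qw)$. Since $h_q\sm-$ carries $dS\cup\{d\eps\}$ into $dS$, the object
$Y'$ is fibrant in $\V$. The map $Y\to Y'$ is a weak equivalence at each nonempty
$w$, because $d\eps\sm h_w$ is in $dS$. So $Z$ is level equivalent to $d_*Y'$,
and $d$ is a Quillen equivalence.

Next let $Q\to\mI$ be a trivial fibration in $\U$ with $Q$ cofibrant, and lift
$\eps$ to $F_q\to Q$. The map $dQ\to\mI$ is a weak equivalence by
Proposition~\ref{prop-positive}, and $d\eps$ is one by definition. As $d$ detects
weak equivalences between cofibrant objects, $F_q\to Q$ is a weak equivalence,
and so is $\eps$. For fibrant $Z$ the map $Z\to\hom(F_q,Z)$ is a level
equivalence, since $\eps\sm F_w$ is in $S$ for $w$ nonempty. So $\eps\sm X$ is a
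weak equivalence for all cofibrant $X$. This proves the unit axiom for $\U$ and
the unit condition for $d$.

Finally, in $\Ho(\V)$ we have $h_x\sm S^1\iso dP\iso h_z\iso h_q\iso\mI$. So
$h_x\sm-$ is inverse to the suspension functor $-\sm S^1$. Thus $\V$ is stable,
and therefore so is $\U$.
\end{proof}

\begin{remark}\label{rem-generators}
If a natural transformation between left Quillen functors on $\U$ is a weak
equivalence on $F_w$ for each nonempty $w$, then it is one on all cofibrant
objects. Indeed, by Proposition~\ref{prop-level} the conjugate transformation of
right adjoints is a weak equivalence on fibrant objects.
\end{remark}

\section{Monoidal functors out of the universal category}\label{sec-functors}

The following two statements complete the proof of Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-contractible}
If $\C$ is a stable monoidal model category, then $\Mon(\U,\C)$ and
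$\Mon^w(\U,\C)$ are nonempty and contractible.
\end{theorem}

\begin{theorem}\label{thm-spectra}
Every strong monoidal Quillen functor $\Phi\colon\U\to\spec$ is a Quillen
equivalence.
\end{theorem}

We first derive the second statement from the first. We may use the usual stable
model structure on $\spec$, since the identity is a strong monoidal Quillen
equivalence from the positive structure to the usual one.

\begin{proof}[Proof of Theorem~\ref{thm-spectra}]
Let $\E$ be the category of symmetric spectra in $\V$ with respect to $S^1$, with
the stable model structure of~\cite{hovey-spectra}, and let $\Fr_n\colon\V\to\E$
be left adjoint to evaluation at level $n$. Recall that $\V$ is left proper,
cellular, simplicial and stable, and that its generating cofibrations have
cofibrant domains. Under these hypotheses $\E$ is a $\spec$-model category and
$\Fr_0$ is a Quillen equivalence~\cite[Theorems 8.11 and 9.1]{hovey-spectra}.

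As the category of presheaves of symmetric spectra on $\W$, $\E$ has a Day
convolution product, with $\Fr_mX\sm\Fr_nY\iso\Fr_{m+n}(X\sm Y)$. This formula
gives the pushout product axiom for the level structure on $\E$. The stable
structure is its localization at the maps $\Fr_{n+1}(h_w\sm S^1)\to\Fr_nh_w$, so
Proposition~\ref{prop-localization} applies with the objects $\Fr_nh_w$. The unit
$\Fr_0\mI$ is cofibrant. Hence $\E$ is a stable monoidal model category, and both
$\Fr_0$ and the functor $G\colon\spec\to\E$ given by $GA=\Fr_0\mI\sm A$ are strong
monoidal Quillen functors.

By Theorem~\ref{thm-contractible}, $G\Phi$ is joined by natural weak equivalences
to the Quillen equivalence $\Fr_0d$. From now on we work with derived functors.
Since $G\Phi$ is an equivalence, the maps $[X,Y]\to[\Phi X,\Phi Y]$ have a natural
retraction. In particular $[\mI,\mI]_*\to[\mS,\mS]_*$ is injective. It is also
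surjective, being $\pi_*^s$-linear and preserving the identity. The map
$\bigoplus_i[\mI,X_i]\to[\mI,\coprod_iX_i]$ is a retract of the corresponding map
for $\mS$ and the $\Phi X_i$, so $\mI$ is small. In $\Ho(\U)$ each $F_j$ is zero,
$\mI$ or $\Sigma^{-1}\mI$, so each $F_w$ is zero or a shift of $\mI$. Hence $\mI$
is a weak generator by Proposition~\ref{prop-level}. Now apply
Remark~\ref{rem-recognition}.
\end{proof}

To prove Theorem~\ref{thm-contractible} we describe which pairs~\eqref{eq-pair}
give Quillen functors. The description does not involve the product.

\begin{definition}
Let $I$ be an object of a stable model category $\M$. A \emph{desuspension
diagram} for $I$ is a functor $B\colon J\to\M$ with a map $\eps\colon B_q\to I$
such that
\begin{enumerate}
\item $\eps$ and $B_q\to B_z$ are weak equivalences,
\item $B_a$ and $B_b$ are weakly equivalent to the zero object, and
\item the square formed by $B_x$, $B_a$, $B_b$ and $B_z$ is homotopy cocartesian.
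\end{enumerate}
These form a category $\D(\M,I)$, whose morphisms are the objectwise weak
equivalences compatible with $\eps$. For a stable monoidal model category $\C$,
let $\R(\C)$ be the category of pairs~\eqref{eq-pair} in which each $A_j$ is a
cosimplicial resolution and $(A^0,\eps)$ is a desuspension diagram for $\mI$. Its
morphisms are defined in the same way.
\end{definition}

\begin{proposition}\label{prop-connected}
The category $\D(\M,I)$ is nonempty and connected.
\end{proposition}

\begin{proof}
Choose a weak equivalence $I\to R$ with $R$ fibrant, and factor $*\to R$ as a
trivial cofibration followed by a fibration $R'\to R$. Set
\[
D_q=I,\qquad D_z=R,\qquad D_a=D_b=R',\qquad D_x=R'\times_RR',
\]
with $\eps$ the identity. The square is homotopy cartesian, so by stability $D$ is
a desuspension diagram.

Let $B$ be another one. After a cofibrant replacement in the projective structure
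on $\M^J$, we may assume that each $B_j$ is cofibrant and that $B_q\to B_z$ is a
cofibration. This cofibration is trivial, so $B_q\to I\to R$ extends to a map
$B_z\to R$, which is a weak equivalence. The maps $*\to B_a$ and $*\to B_b$ are
trivial cofibrations, so $B_a\to R$ and $B_b\to R$ lift to $R'$. The two lifts
induce $B_x\to D_x$. This gives a map $B\to D$ which is a weak equivalence at $q$,
$z$, $a$ and $b$. It is one at $x$ as well, since both squares are homotopy
cartesian.
\end{proof}

Applying this to diagram categories upgrades connectivity to contractibility.

\begin{proposition}\label{prop-contractible}
The category $\R(\C)$ is nonempty and contractible.
\end{proposition}

\begin{proof}
We show that for each nonempty finite poset $H$ the functor category $\R(\C)^H$
is nonempty and connected. Every functor $H\to\R(\C)$ is then homotopic to a
constant one. This suffices, because each homotopy class of maps from a sphere to
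the nerve of $\R(\C)$ is represented on some iterated barycentric subdivision of
the boundary of a simplex, which is the nerve of a finite poset.

With the projective model structure $\C^H$ is a stable model category, and the
conditions on a desuspension diagram for the constant diagram $\mI$ can be checked
objectwise. For $B$ in $\D(\C^H,\mI)$, let $\R_B$ be the class of objects $A$ of
$\R(\C)^H$ which admit a morphism $A^0\to B$. Every $A$ lies in $\R_{A^0}$, and a
morphism $B\to B'$ gives $\R_B\subseteq\R_{B'}$. By
Proposition~\ref{prop-connected} it is enough to show that each $\R_B$ is nonempty
and lies in one component.

Let $cB$ be $B$ made constant in the cosimplicial direction. In the Reedy model
structure on $\C^{H\times J\times\Delta}$, with $H\times J$ regarded as a direct
category, choose a trivial fibration $\widehat B\to cB$ with $\widehat B$
cofibrant. The value of $\widehat B$ at each element of $H\times J$ is a
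cosimplicial resolution, so $\widehat B$, with the induced map $\eps$, lies in
$\R_B$. Let $A$ be any object of $\R_B$. Since $[0]$ is terminal in $\Delta$, the
morphism $A^0\to B$ extends to a weak equivalence $A\to cB$. If $A'\to A$ is a
Reedy cofibrant replacement, then $A'\to cB$ lifts to $\widehat B$. This gives a
zig-zag $A\leftarrow A'\to\widehat B$ in $\R(\C)^H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-contractible}]
Let $L\colon\U\to\C$ be a weak monoidal Quillen functor. Put
$A_j^k=LF_j(\Delta[k]_+)$ and let $\eps$ be the composite $LF_q\to L\mI\to\mI$.
Each $A_j$ is a cosimplicial resolution because $LF_j$ is left Quillen. The map
$\eps$ is a weak equivalence because $F_q$ is a cofibrant approximation of the
unit. The object $LP$ is the homotopy pushout of $A_a^0\leftarrow A_x^0\to A_b^0$,
and $L$ takes $S_0$ to weak equivalences. So $(A,\eps)$ is in $\R(\C)$.

Conversely, let $(A,\eps)$ be in $\R(\C)$ and let $L$ be the associated strong
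monoidal left adjoint. By Proposition~\ref{prop-resolutions}, $LF_w$ is left
Quillen for each nonempty $w$, so $L$ is left Quillen for the level structure. It
takes $S_0$ to weak equivalences between cofibrant objects, and it takes
$F_q\to\mI$ to a cofibrant approximation of the unit. By the pushout product and
unit axioms in $\C$, it takes all of $S$ to weak equivalences. So $L$ is a strong
monoidal Quillen functor. By Remark~\ref{rem-generators} the morphisms correspond
as well. Hence $\Mon(\U,\C)$ is equivalent to $\R(\C)$, and
Proposition~\ref{prop-contractible} applies.

Composing the two constructions gives a functor $L\mapsto L^s$ from
$\Mon^w(\U,\C)$ to $\Mon(\U,\C)$. The oplax structure of $L$ provides maps
\[
LF_w(\Delta[p]_+)\to A_{j_1}^{p_1}\sm\dots\sm A_{j_n}^{p_n}=L^sF_w(\Delta[p]_+),
\]
where for the empty word we use $L\mI\to\mI$. By the associativity, symmetry and
unit axioms for an oplax functor, these maps are natural on $\W_\Delta$ and
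monoidal. They extend by colimits to a monoidal transformation $L\to L^s$, natural
in $L$. It is a weak equivalence on $F_w$ for each nonempty $w$, and so on all
cofibrant objects by Remark~\ref{rem-generators}. Thus the identity of
$\Mon^w(\U,\C)$ is homotopic to a functor which factors through a contractible
category.
\end{proof}

\section{Simplicial monoidal model categories}\label{sec-simplicial}

In this section we examine the two hypotheses of~\cite[Theorem 1.1]{shipley} and
prove Theorem~\ref{thm-sharp}. We call a pointed monoidal model category
\emph{simplicial} if it is a simplicial model category, $K\mapsto\mI\otimes K$ is
a strong symmetric monoidal functor on $\ssets$, and the action is given by
$X\otimes K\iso X\sm(\mI\otimes K)$. The first obstruction is the classical one
behind the Steenrod squares.

\begin{proposition}\label{prop-chains}
No pointed simplicial monoidal model category has a strong monoidal Quillen
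functor to the category $\Ch(\mF_2)$ of unbounded chain complexes over $\mF_2$.
\end{proposition}

\begin{proof}
Suppose $L$ is such a functor and put $GK=L(\mI\otimes K)$. Then $G$ is strong
symmetric monoidal and preserves colimits. For a cofibrant approximation
$Q\to\mI$, the functor $K\mapsto LQ\otimes GK\iso L(Q\otimes K)$ is left Quillen,
and $LQ\simeq\mF_2$. Since we work over a field, $G$ itself preserves
monomorphisms and weak equivalences. So it takes $n$-spheres to complexes
quasi-isomorphic to $\mF_2[n]$.

Choose a quasi-isomorphism $\pi\colon GS^1\to\mF_2[1]$ and let
$\delta\colon S^1\to S^1\sm S^1$ be the diagonal. The composite
$(\pi\otimes\pi)\circ G\delta\colon GS^1\to\mF_2[2]$ is $\Sigma_2$-equivariant. It
is zero on homology, and $\Sigma_2$ acts trivially on its source and target, so it
is equivariantly null-homotopic. Hence the cone of $G\delta$ is isomorphic to
$\mF_2[2]\oplus\mF_2[2]$ in the derived category of $\mF_2[\Sigma_2]$, and this is
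not a perfect complex. But the cone is also equivalent to $G((S^1\sm S^1)/S^1)$,
which is perfect because $(S^1\sm S^1)/S^1$ is built from finitely many free
$\Sigma_2$-cells.
\end{proof}

Say that the unit of a pointed monoidal model category is \emph{suspended} if there
are a cofibration $X\to C$ between cofibrant objects, with $C$ weakly equivalent to
the zero object, and a weak equivalence $C/X\to\mI$. This holds if the unit has a
cofibrant desuspension, or a good desuspension in the sense
of~\cite[Definition 6.1]{shipley}; take for $C$ the cone on $X$. If the unit of $\M$
is suspended and there is a weak monoidal Quillen functor $\M\to\C$, then the unit
of $\C$ is suspended.

\begin{proposition}\label{prop-suspended}
The unit of a stable monoidal model category is suspended if it is fibrant or if
the category is right proper. The units of $\U$ and $\V$ are not suspended.
\end{proposition}

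\begin{proof}
Factor $*\to\mI$ as a trivial cofibration followed by a fibration $R\to\mI$. Under
either hypothesis the fiber of $R\to\mI$ is a homotopy fiber. Let $X$ be a cofibrant
replacement of this fiber, and factor $X\to R$ as a cofibration $X\to C$ followed by
a weak equivalence. The square formed by $X$, $C$, $*$ and $\mI$ is homotopy
cartesian, hence homotopy cocartesian. So $C/X\to\mI$ is a weak equivalence.

In $\U$ and in $\V$ the unit has the constant value $S^0$ on words in the letter
$q$, including the empty word, and it is a point on all other words. A word mapping
to a word in the letter $q$ is again such a word. So every structure map of $\mI$
carries non-base elements to non-base elements. It follows that any map
$f\colon C\to\mI$ splits $C$ as a wedge of subpresheaves $C_0\vee C_1$, where $C_0$
is the preimage of the base point. If $f$ vanishes on $X\subseteq C$, then
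$X\subseteq C_0$ and the induced map $C/X\to\mI$ factors through $C_1$. If $C$ is
zero in the homotopy category then so is its retract $C_1$, and $C/X\to\mI$ is the
zero map there. This is not an isomorphism, since $\mI$ is nonzero by
Theorems~\ref{thm-spectra} and~\ref{thm-model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
The category $\M$ maps to $\Ch(\mF_2)$, so it is not simplicial by
Proposition~\ref{prop-chains}. It also maps to $\U$, so by
Proposition~\ref{prop-suspended} it is not right proper and its unit is not fibrant.
Cofibrant objects of $\U$ are trivial at the empty word, so the unit of $\U$ is not
cofibrant; hence neither is the unit of $\M$. For the last statement take $\V$. It
is a model of spectra by Theorems~\ref{thm-model} and~\ref{thm-spectra}. Its unit is
not suspended, while the unit of $\spec$ has a cofibrant desuspension in both model
structures.
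\end{proof}

So cofibrant desuspensions can fail to exist, even in a simplicial model of spectra.
When they do exist they are unique. The functor $\spec\to\C$ of~\cite{shipley} is
built functorially from a cofibrant desuspension, so the next statement shows that
it too is well defined up to a contractible choice.

\begin{proposition}\label{prop-desuspensions}
In a pointed simplicial monoidal model category, the category of cofibrant
desuspensions $\eta\colon X\otimes S^1\to\mI$, and weak equivalences compatible with
$\eta$, is either empty or contractible.
\end{proposition}

\begin{proof}
We first construct a pointed simplicial set $T$, weak equivalences
$i_1,i_2\colon S^1\to T$, and a map $e\colon T\sm S^1\to S^1\sm S^1$ with
\[
e(i_1(u)\sm t)=t\sm u,\qquad e(i_2(u)\sm t)=u\sm t.
\]
The function complex $\Delta[1]^{\Delta[1]}$ is a $2$-simplex, whose vertices are the
two constant maps and the identity $v$. Let $B$ be obtained from it by identifying
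the two constant maps to a base point. Evaluation gives
$\ev\colon B\sm\Delta[1]_+\to S^1$. For $k=0,1$ let $E_k\subset B$ be the edge joining
$v$ to the constant map at $k$; it evaluates to the base point at $t=k$. The third
edge is a weak equivalence $\ell\colon S^1\to B$. We have $\ev(\ell(u),t)=u$ and
$\ev(v,t)=t$. Writing $v$ also for the copy of $S^0$ which it spans, put
\[
T=(v\sm B)\cup(E_0\sm E_1)\cup(E_1\sm E_0)\cup(B\sm v)\subset B\sm B.
\]
Define $e(f\sm g\sm t)=\ev(f,t)\sm\ev(g,t)$, which on $T$ is the base point for $t=0$
and $t=1$. Define $i_1(u)=v\sm\ell(u)$ and $i_2(u)=\ell(u)\sm v$. The last three
pieces of $T$ are attached in turn to $v\sm B$ along the subcomplexes $v\sm E_1$,
$v\sm E_0$ and $(E_0\cup E_1)\sm v$, and each of these includes into its piece by a
weak equivalence. So $i_1$ is a weak equivalence, and by symmetry so is $i_2$.

Now fix a cofibrant desuspension $X_0$. For any other one $X$, give
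$(X\sm X_0)\otimes T$ the structure map
\[
(X\sm X_0)\otimes(T\sm S^1)\xrightarrow{\ e\ }(X\otimes S^1)\sm(X_0\otimes S^1)
\xrightarrow{\eta\sm\eta_0}\mI.
\]
The formulas for $e$ and the unit axiom show that
\[
X\leftarrow X\sm(X_0\otimes S^1)\xrightarrow{\ i_1\ }(X\sm X_0)\otimes T
\xleftarrow{\ i_2\ }(X\otimes S^1)\sm X_0\to X_0
\]
is a zig-zag of morphisms of cofibrant desuspensions. It is natural in $X$, so it
contracts the category to $X_0$.
\end{proof}

\section{Non-symmetric case}\label{sec-planar}

In this section monoidal model categories and monoidal functors are not assumed to
be symmetric, and the unit axiom is required on both sides. Let $\W'$ and
$\W'_\Delta$ be the subcategories of $\W$ and $\W_\Delta$ in which the injections
$\alpha$ preserve the order. Define $\U'$ and $\V'$ from them as in
Section~\ref{sec-construction}.

\begin{theorem}
The category $\U'$ is a stable monoidal model category. For every stable monoidal
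model category $\C$, symmetric or not, the categories of strong and of weak monoidal
Quillen functors $\U'\to\C$ are nonempty and contractible. Every strong monoidal
Quillen functor $\U'\to\spec$ is a Quillen equivalence.
\end{theorem}

\begin{proof}
In Sections~\ref{sec-construction} and~\ref{sec-functors} the symmetry of $\C$ served
only to let the permutations in $\W_\Delta$ act. The category $\W'_\Delta$ contains no
nontrivial permutations, so the pairs~\eqref{eq-pair} now classify strong monoidal
left adjoints $\U'\to\C$. The formulas~\eqref{eq-free} hold with $\W'$ in place of
$\W$. Propositions~\ref{prop-resolutions} and~\ref{prop-localization} make no use of a
symmetry, and the set $S$ was chosen closed under products with the $F_w$ on both
sides. The morphisms $u\leftarrow qu\to q$ in Proposition~\ref{prop-positive} lie in
$\W'$. So the proof of Theorem~\ref{thm-model} applies, the second half of the unit
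axiom being proved with $\hom'$ in place of $\hom$.

The category $\R(\C)$ does not involve the product, so the proof of
Theorem~\ref{thm-contractible} applies too. In the proof of
Theorem~\ref{thm-spectra}, the results quoted from~\cite{hovey-spectra} use only the
simplicial model structure of $\V$. The product on $\E$ was handled by
Proposition~\ref{prop-localization}. So that proof holds with $\V'$ in place of $\V$.
\end{proof}

\end{document}
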